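\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\eps}{\epsilon}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hilb}{Hilb}
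\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}

\title[Logarithmic DT spaces]{A short construction of logarithmic Donaldson--Thomas spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maulik and Ranganathan compactified the space of curves in a threefold that are transverse to a simple normal crossings divisor, and equipped the result with a virtual class. We give a short proof of their theorem. The open parts of all expansions are placed in a single torus torsor, and transverse limits are read off from one hyperplane arrangement, whether or not the generic target is expanded. The proof uses no structure theory of tropical varieties, no semistable reduction, and no results from the case of a smooth divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
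\tableofcontents

\section*{Introduction}

Curves that meet a divisor transversely can fall into it in a limit. Relative curve counting theories repair this by letting the ambient variety grow new components. For ideal sheaves and a smooth divisor this was carried out by Li and Wu~\cite{LW}. Maulik and Ranganathan~\cite{MR} treated simple normal crossings divisors, where the new components are arranged along a graph in an orthant. Their spaces are the foundation of logarithmic Donaldson--Thomas theory.

Most of the work in~\cite{MR} goes into properness. Limits are first made dimensionally transverse by tropical compactification~\cite{Tev,Ul}, and then algebraically transverse by Gr\"obner theory or by~\cite{LW}. Both steps are repeated, with logarithmic structures on valuation rings, when the generic target is already expanded. A second route is due to Kennedy-Hunt~\cite{KH} and Kennedy-Hunt--Ranganathan~\cite{KHR}. It covers quotient sheaves of any dimension, by means of piecewise linear spaces and $K$-tropicalizations. Our purpose is to prove the main theorem of~\cite{MR} directly from toric geometry and the projectivity of the Hilbert scheme.

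\subsection{Main results}
Throughout, $D=D_1+\dots+D_k$ is a simple normal crossings divisor on a smooth complex projective threefold $X$, and intersections of the $D_i$ are connected. We consider subschemes of dimension at most one, with class $\beta\in H_2(X)$ and holomorphic Euler characteristic $n$.

The moduli problem of~\cite{MR} depends on a polyhedral choice, which we call a \emph{model} (Definition~\ref{def:model}). A model determines a stack $\Exp$ of expansions of $X$. It \emph{covers} $(\beta,n)$ if it contains every graph needed for that class. The models of~\cite{MR} contain all graphs in the cone complex of $(X|D)$, so they cover every class.

\begin{maintheorem}[Maulik--Ranganathan]\label{thm:A}
There are models covering $(\beta,n)$ with $\Exp$ smooth. For every model covering $(\beta,n)$ the following hold.
\begin{enumerate}[(i)]
\item Stable ideal sheaves on expansions form a proper Deligne--Mumford stack $\DT_{\beta,n}(X|D)$, with a universal subscheme and expansion $\cZ\subset\cY\to X$. The Hilbert scheme of subschemes of $X$ of class $(\beta,n)$ transverse to $D$ is an open substack.
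\item The morphism $\DT_{\beta,n}(X|D)\to\Exp$ has a perfect obstruction theory, with deformations $\Ext^1(I,I)_0$ and obstructions $\Ext^2(I,I)_0$. The virtual class has dimension $\int_\beta c_1(T_X)$.
\item The stacks of any two such models receive logarithmic modifications from the stack of a third, and these push virtual class to virtual class.
\end{enumerate}
\end{maintheorem}

\subsection{Limits from an arrangement}
Let $E\to X$ be the torsor of frames of the line bundles $\cO(D_i)$. The open part of any component of any expansion is a closed subscheme of $E$. A subscheme of an expansion therefore gives one subscheme of $E$ for each vertex of its graph. Over a valued field, the Pl\"ucker coordinates of these subschemes define finitely many affine hyperplanes in $\RR^k$. We insert a small copy of the $1$-skeleton of this arrangement at every vertex, and the closure in the resulting degeneration is already algebraically transverse. Because the same arrangement is used at all vertices, the copies match along the edges. An expanded generic fibre thus needs no separate treatment.

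The outcome is Theorem~\ref{thm:limit}, which says exactly which degenerations give a transverse limit. Both halves of the valuative criterion follow from it in a few lines.

\subsection{The remaining steps}
Stability amounts to an equality between two graphs. Both vary continuously in families, so stability is open. Models are built by one barycentric subdivision, which also flattens the universal graph; this replaces equivariant completion and resolution of fans. The number of vertices is bounded by sweeping a line across a planar projection of the graph.

\subsection{Sources of the ideas}
The moduli problem, the balancing condition, the numerical test for tubes and the plan of Section~\ref{sec:virtual} come from~\cite{MR}, which builds on~\cite{LW,MPT,Th}. Flattening by extending a torus orbit in a Hilbert scheme is the method of Kapranov and Tevelev~\cite{Kap,Tev}. It was developed over valuation rings by Gubler~\cite{Gub}, and Gr\"obner arguments of this kind appear in~\cite{MR,KH,KHR}. The tropical support is Kennedy-Hunt's notion~\cite{KH}, and Lemma~\ref{lem:refine} and Theorem~\ref{thm:limit} are close to the canonical transversalization of~\cite{KHR}. Our sweep recasts the Newton polygon bound of~\cite{Mik,NS} (see also~\cite{Yu}) in a form modelled on Glimm's interaction functional~\cite{Gl}. Making a map simplicial by a compatible choice of barycentres is classical~\cite{RS}. The paper~\cite{KH} also mentions an independent approach of Siebert, Talpo and Thomas, which we have not seen. No result of \cite{MR,KH,KHR,LW} is used in the proofs.

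\subsection*{Outline of paper}
Section~\ref{sec:expansions} describes expansions and their subschemes, and Section~\ref{sec:limits} proves the limit theorem. Section~\ref{sec:models} constructs models. Section~\ref{sec:sheaves} proves part (i) of Theorem~\ref{thm:A}, and Section~\ref{sec:virtual} proves parts (ii) and (iii).

\subsection*{Background and conventions}
Base schemes are locally Noetherian over $\CC$, and $\kappa$ is an algebraically closed extension of $\CC$. A cone $\tau$ is rational and strictly convex, and spans its lattice $N_\tau$. We write $\tau^\circ$ for its interior, $U_\tau$ for its toric variety, $\TT_\tau$ for the torus and $o_\tau$ for the fixed point. We use the following standard facts.
\begin{enumerate}[(F1)]
\item The functor of proper flat closed subschemes of a separated morphism of finite type is an algebraic space, locally of finite type~\cite[Tag 0D01]{Stacks}. For a (quasi-)projective variety and a fixed Hilbert polynomial it is (quasi-)projective.
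\item On a scheme-theoretic union $B_1\cup B_2$ of closed subschemes, flat modules are the same as pairs of flat modules with an isomorphism on $B_1\cap B_2$~\cite[Th\'eor\`eme~2.2]{Fe}.
\item If a projective scheme has Hilbert polynomial $\delta t+\chi$, then $\chi\ge\delta(3-\delta)/2$~\cite{Go}.
\item A proper birational toric morphism $c$ satisfies $Rc_*\cO=\cO$~\cite[Section~3.5]{Fu}.
\end{enumerate}
The facts needed about Artin fans and virtual classes are stated where they are used.

\section{Expansions and transverse subschemes}\label{sec:expansions}

\subsection{Complexes}
A \emph{complex} is a finite polyhedral complex $G$ in $\RR^k_{\ge0}$ of dimension at most one, whose edges have rational directions and whose unbounded edges (\emph{rays}) are parallel to coordinate axes. It may be disconnected or empty. For an edge $e$ at a vertex $v$, let $u_e$ be its primitive direction away from $v$. A vertex is \emph{straight} if it has exactly two edges and their directions are opposite. The \emph{type} of $G$ records the abstract graph, the edge directions, and which coordinates of each vertex vanish. A complex $G'$ \emph{refines} $G$ if every cell of $G$ is a union of cells of $G'$; the support of $G'$ may be larger.

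Suppose the complexes $G_\eps$ have constant type and their vertices converge. Then $\lim G_\eps$ is the following complex. Its support is the union of the limits of the cells. Its vertices are the limits of the vertices, together with the points where two nonparallel limiting edges cross.

\begin{definition}
A \emph{family of complexes} over a cone $\tau$ is a fan $\Upsilon$ in $\RR^k_{\ge0}\times\tau$ whose fibres $\Upsilon_p$ are complexes, subject to two conditions. Every cone maps onto a face of $\tau$, and every maximal cone onto $\tau$. The vertices over $\tau^\circ$ are given by integral linear maps $\varphi_v\colon N_\tau\to\ZZ^k$.
\end{definition}

\subsection{The frame torsor}\label{sec:torsor}
Let $\TT=\Gm^k$, and let $E\to X$ be the $\TT$-torsor of frames of $\cO(D_1),\dots,\cO(D_k)$. The equations of the $D_i$ define an equivariant map $f\colon E\to\A^k$, which is smooth because $D$ has simple normal crossings. For a $\TT$-scheme $W$ with an equivariant map to $\A^k$, put
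\[
Y(W)=(E\times_{\A^k}W)/\TT=X\times_{[\A^k/\TT]}[W/\TT].
\]
The projection $\pi_X\colon Y(W)\to X$ is Zariski locally a base change of $W\to\A^k$, and $Y(W)\to[W/\TT]$ is smooth.

A family $\Upsilon$ over $\tau$ defines a toric variety $W\to\A^k\times U_\tau$. The associated family of \emph{expansions} is $Y=Y(W)\to X\times U_\tau$. The charts of $W$ at a vertex, a ray, and an edge of lattice length $\ell\in\tau^\vee$ are
\[
\TT\times U_\tau,\qquad \Gm^{k-1}\times\A^1\times U_\tau,\qquad \Gm^{k-1}\times\{(x,y,z)\in\A^2\times U_\tau: xy=z^\ell\}.
\]
Hence $W$ and $Y$ are flat over $U_\tau$, with at worst double crossings in the fibres, and their formation commutes with pullback along maps of cones.

The fibre of $W$ over $o_\tau$ depends only on the type of $G=\Upsilon_p$ for $p\in\tau^\circ$, and we call it $W_G$. It has one component $W_v\supset\TT$ for each vertex, namely the smooth toric variety whose nonzero cones are the edge directions at $v$. Each edge gives a divisor $W_e$, which is a single orbit. Write $Y_G$, $Y_v$, $Y_e$ for the corresponding schemes over $X$. The open part $Y_v^\circ=Y(\TT)$ of $Y_v$ is a fibre of $f$, so that
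\[
Y_v^\circ\subset E\quad\text{is a closed subscheme.}
\]
A one-parameter subgroup $\lambda\in N_\tau$ of $\TT_\tau$ acts on $Y_v^\circ$ through the subgroup $\varphi_v(\lambda)$ of $\TT$. The schemes $Y_v^\circ$ and $Y_e$ are affine over $X$. If $v$ is straight, then $Y_v$ is a $\PP^1$-bundle over either of its divisors $Y_e$.

\subsection{Transversality}\label{sec:transverse}
Let $S\to U_\tau$ be a morphism. Closed subschemes $Z\subset Y_S$ correspond to invariant closed subschemes $\widetilde Z\subset E\times_{\A^k}W_S$.

\begin{definition}
The subscheme $Z$ is \emph{transverse} if it is proper over $S$, with fibres of dimension at most one, and $\widetilde Z\to W_S$ is flat.
\end{definition}

Transverse subschemes are flat over $S$. For a proper flat family, the fibrewise criterion for flatness shows that transversality is an open condition on the fibres. Over a field, flatness over each orbit is automatic, so by the local criterion the condition is $\Tor_1(\cO_Z,\cO_{Y_e})=0$ for all $e$. Thus the algebraically transverse subschemes of~\cite{MR} are the transverse subschemes that meet every stratum.

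For transverse $Z\subset Y_G$ write $Z_v$, $Z_v^\circ$, $Z_e$ for the restrictions. By (F2), transverse subschemes of $Y_G\times S$ are the same as tuples of transverse $Z_v$ that agree on the $Y_e$. Over $\kappa$, the scheme $Z_v$ is the closure of $Z_v^\circ$, and $Z_e$ is a Cartier divisor on it. Let $m_e$ be the length of $Z_e$, and put $\beta_v=\pi_{X*}[Z_v]$. Flat pullback from $W_G$ gives an exact sequence
\begin{equation}\label{eq:normalization}
0\to\cO_Z\to\bigoplus_v\cO_{Z_v}\to\bigoplus_{e\text{ bounded}}\cO_{Z_e}\to0 .
\end{equation}
The \emph{class} of $Z$ is $(\sum\beta_v,\chi(\cO_Z))$. It is locally constant in families.

\subsection{Tubes and tropical support}
Let $Z\subset Y_G$ be transverse over $\kappa$. Flat maps are open, so the cells whose strata meet $Z$ form a subcomplex. After passing to it, we say that $Z$ is a \emph{tube at $v$} if $v$ is straight and $Z_v$ is the preimage of a finite subscheme under $Y_v\to Y_e$.

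\begin{definition}
The \emph{tropical support} $\Gamma(Z)$ is obtained from $G$ by deleting the cells not met by $Z$, and then erasing the vertices at which $Z$ is a tube. Over an arbitrary field we use the geometric fibre.
\end{definition}

\begin{lemma}\label{lem:tube}
Suppose that $Z$ meets every stratum, and let $v$ be a vertex.
\begin{enumerate}[(i)]
\item $Z$ is a tube at $v$ if and only if a nontrivial one-parameter subgroup of $\TT$ preserves $Z_v^\circ\subset E$.
\item If $v$ is straight and $\beta_v=0$, then $\chi(\cO_{Z_v})\ge m_e$ for either edge $e$ at $v$, with equality if and only if $Z$ is a tube at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A tube is preserved by the subgroup $u_e$. Conversely, suppose that a primitive $u\in\ZZ^k$ preserves $Z_v^\circ$. Since $\TT$ acts freely on $E$, the support of $Z_v^\circ$ is a finite union of $u$-orbits. Their closures in $Y_v$ are proper, so $u$ and $-u$ are edge directions at $v$. These closures meet no other divisor $Y_e$, so $v$ is straight. Now $Z_v^\circ$ is the preimage of a finite subscheme of $Y_v^\circ/\Gm=Y_e$, and so is its closure $Z_v$.

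(ii) The scheme-theoretic image $B$ of $Z_v$ in $Y_e$ is proper, and affine over a finite subscheme of $X$. Hence it is finite, and $Z_v\subset B\times\PP^1$. The pushforward $F$ of $\cO_{Z_v}$ to $\PP^1$ is a quotient of $H^0(\cO_B)\otimes\cO_{\PP^1}$, and has rank $m_e$ by transversality. Thus $\chi(F)-m_e=\deg F\ge0$. Equality holds exactly when $F$ is a trivial bundle, that is, when the quotient is constant along $\PP^1$.
\end{proof}

\subsection{Refinements}
Let $\Upsilon'$ and $\Upsilon$ be families over $\tau$ such that each $\Upsilon'_p$ refines $\Upsilon_p$. The cones of $\Upsilon'$ lying in the support of $\Upsilon$ define an open subscheme $Y^+\subset Y'$ with a proper map $c\colon Y^+\to Y$.

\begin{lemma}\label{lem:refine}
The rule $Z\mapsto c^{-1}(Z)$ identifies the functor of transverse subschemes of $Y/U_\tau$ with an open subfunctor of that of $Y'/U_\tau$. It preserves class and tropical support. A geometric point $Z'\subset Y_{\Upsilon'_p}$ lies in the image if and only if $\Upsilon_p$ refines $\Gamma(Z')$.
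\end{lemma}

\begin{proof}
The preimage of a transverse subscheme is proper, hence closed in $Y'_S$, and it is transverse by base change. The identity (F4) for $W^+\to W$ survives base change to $S$, as both are flat over $U_\tau$, and then flat base change to $\widetilde Z$. So $Rc_*\cO_{c^{-1}Z}=\cO_Z$, and $Z$ is determined by its preimage.

On a geometric fibre, $c$ replaces some of the $Y_e$ by chains of $\PP^1$-bundles over $Y_e$, and $c^{-1}(Z)$ consists of the $Z_v$ and chains of tubes over the $Z_e$. This changes neither the class nor the tropical support. Conversely, suppose $\Upsilon_p$ refines $\Gamma(Z')$. Then $Z'$ lies in $Y^+$, and is empty or a tube at each inserted vertex. It therefore has the same restriction to the two ends of each chain, and the remaining pieces glue to the required $Z$.

It remains to prove openness. Let $Z'$ be transverse over $S$, with $Z'_s=c^{-1}(Z_s)$ at a point $s$. By properness we may assume $Z'\subset Y^+_S$. Since $Z'$ is flat over $S$, the complex $F=Rc_*\cO_{Z'}$ has derived fibre $\cO_{Z_s}$ at $s$. Its support is proper over $S$. By Nakayama's lemma and the local criterion for flatness, we may shrink $S$ so that $F$ is an $S$-flat sheaf and $\cO_{Y_S}\to F$ is onto. So $F=\cO_Z$, and $Z$ is transverse after shrinking again. The inclusion $Z'\subset c^{-1}(Z)$ is an equality over $s$. As $Z'$ is flat, it is an equality near $s$.
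\end{proof}

\section{Transverse limits}\label{sec:limits}

Let $R=\kappa[\![t]\!]$, with fraction field $K$, and fix a complex $G$ with integral vertices.

\subsection{Perturbations}
We first describe the degenerations of $Y_G$ that will be used.

\begin{definition}
A \emph{perturbation} of $G$ is a family of complexes $G_\eps$ of constant type, defined for small $\eps>0$, whose vertices have the form $v+\eps w$ with $v$ a vertex of $G$ and $w\in\ZZ^k$. We require the limits of its cells to be exactly the cells of $G$.
\end{definition}

For $r\gg0$ a perturbation defines a family over the cone $\theta$ spanned by $(1,0)$ and $(r,1)$, with fibre $G_\eps$ over $(1,\eps)$ and $G$ over $(1,0)$. The divisor of $U_\theta$ belonging to $(1,0)$ is an affine line with coordinate $t$. Restricting to it gives $R$-schemes $W_R$ and $Y_R$, and $Y_R$ has generic fibre $Y_G\times K$ and special fibre $Y_{G_\eps}$.

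The components $W_{v,R}$ of $W_R$ come from the orbit closures of the rays $(v,1,0)$. Let $\Lambda_v$ be the polyhedral complex in $\RR^k$ seen by magnifying at $v$, that is, the limit of $(G_\eps-v)/\eps$. The star of $(v,1,0)$ is the fan over $\Lambda_v\times\{1\}$. So $W_{v,R}$ is the toric $R$-scheme of $\Lambda_v$, and $t^w\in\TT(K)$ specializes to the identity of the component indexed by $v+\eps w$. Distinct components of $W_R$ meet only in pairs, in charts $xy=0$, and their intersections are flat over $R$.

Adjoining $t^{1/j}$ to $R$ amounts to allowing $w\in\frac1j\ZZ^k$. Closures commute with this base change and transversality descends along it, so we adjoin roots freely. In particular, any two perturbations of $G$ are refined by a third: take their union and add the crossing points as vertices. These points tend to vertices of $G$, since nonparallel edges cannot tend to the same edge.

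\subsection{Continuity of the tropical support}
For a transverse $Z\subset Y_R$, the tropical support of the special fibre $Z_0$ is computed in $G_\eps$, and so depends on $\eps$.

\begin{lemma}\label{lem:continuity}
We have $\Gamma(Z_K)=\lim\Gamma(Z_0)$.
\end{lemma}

\begin{proof}
The cells met by $Z_K$ are the limits of the cells met by $Z_0$, because $Z$ is proper and its image in $[W_R/\TT]$ is open. So we may assume that all cells are met. The two complexes then have the same support and can differ only at a straight vertex $v$ of $G$. We must show that $Z_K$ is a tube at $v$ if and only if $Z_0$ is a tube at every vertex $v+\eps w$.

By flatness over $W_R$, the open part of $Z_0$ at $v+\eps w$ is the flat limit of $t^wZ^\circ_{K,v}$ in $E$. A one-parameter subgroup preserving $Z^\circ_{K,v}$ preserves this limit. Lemma~\ref{lem:tube}(i) gives the forward implication.

Conversely, suppose $Z_0$ is a tube at all these vertices. Then $\Lambda_v$ is a disjoint union of lines parallel to an edge $e$ at $v$. The restriction of $Z$ to $Y(W_{v,R})$ is proper and flat over $R$. Its special fibre is a disjoint union of products of a finite scheme with a chain of $\PP^1$'s, contracted in $X$. The finite schemes have total length $m_e$, since the restriction of $Z$ to the closure of $Y_e\times K$ is also flat. Hence $\beta_v=0$ and $\chi(\cO_{Z_{K,v}})=m_e$, and Lemma~\ref{lem:tube}(ii) applies.
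\end{proof}

\subsection{Existence of limits}
The next proposition is the heart of the paper.

\begin{proposition}\label{prop:existence}
Let $Z_K\subset Y_G\times K$ be transverse. After adjoining a root of $t$, there is a perturbation of $G$ for which $Z_K$ extends to a transverse subscheme of $Y_R$.
\end{proposition}

\begin{proof}
\textsc{Step I. The arrangement.} Compactify $E$ by the fibre product $P$ of the bundles $\PP(\cO\oplus\cO(D_i))$ over $X$. For each vertex $v$, the closure of $Z^\circ_{K,v}$ is a $K$-point of $\Hilb(P)$. In an equivariant Pl\"ucker embedding, and omitting the zero coordinates, its orbit map is
\begin{equation}\label{eq:orbit}
\TT_K\to\Hilb(P),\qquad g\mapsto[\alpha_jg^{a_j}]_j,\qquad \alpha_j\in K^\times,\ a_j\in\ZZ^k .
\end{equation}
Choose one finite arrangement of rational affine hyperplanes in $\RR^k$ that contains
\begin{itemize}
\item the hyperplanes $\langle a_i,w\rangle+\val\alpha_i=\langle a_j,w\rangle+\val\alpha_j$ with $a_i\ne a_j$, for every $v$;
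\item the coordinate hyperplanes;
\item hyperplanes cutting out the line $\RR u_e$, for every edge $e$ of $G$.
\end{itemize}
After adjoining a root of $t$, its vertices are integral.

\smallskip\noindent
\textsc{Step II. Extension at a vertex.} The cells of the arrangement subdivide
\[
C_v=\{w\in\RR^k: w_i\ge0\text{ whenever }v_i=0\}.
\]
They define a toric $R$-scheme $\overline W_v$ that is proper over $\A^k_R$ and contains $W_v\times K$ as an open subscheme. On each cell, one of the functions $\langle a_j,w\rangle+\val\alpha_j$ is smallest. Dividing by the corresponding monomial extends \eqref{eq:orbit} over the chart of that cell, so \eqref{eq:orbit} extends to $\overline W_v$. Pull back the universal subscheme and intersect with $E$. The result is a closed subscheme of $E\times\overline W_v$ that is flat over $\overline W_v$.

By flatness it is the closure of its restriction over $\TT_K$. It is therefore invariant, lies in $E\times_{\A^k}\overline W_v$, and agrees with $\widetilde Z_{K,v}$ over $W_v\times K$. Its quotient $\overline Z_v\subset Y(\overline W_v)$ is the closure of $Z_{K,v}$, and is proper over $R$ because $Y(\overline W_v)$ is. Its generic fibre is exactly $Z_{K,v}$, since $Z_{K,v}$ is proper.

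Over the orbit of a cell of dimension $j$, a torus of dimension $j$ acts freely on the fibres of our flat family. These fibres have dimension at most one, so they are empty for $j\ge2$. They are also empty over a ray whose direction is not an edge direction at $v$. Indeed, the image of the family is open, and such an orbit generizes to an orbit of the generic fibre outside $W_v\times K$. Thus $\overline Z_v$ lies over the open subscheme of $\overline W_v$ defined by the following complex $\Lambda_v$. It consists of the vertices and bounded edges of the arrangement in $C_v$, and the rays in $C_v$ whose direction is an edge direction at $v$.

\smallskip\noindent
\textsc{Step III. Gluing.} Let $e$ be an edge at $v$. A line of the arrangement parallel to $e$ ends in a ray of $\Lambda_v$ with direction $u_e$ exactly when the coordinates that vanish identically on $e$ are nonnegative on that line. The line $\RR u_e$ has this property, and the property does not depend on the choice of endpoint of $e$.

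Define $G_\eps$ by placing the bounded part of $v+\eps\Lambda_v$ at each vertex $v$. Along a bounded edge of $G$, join the two rays belonging to each such line into one segment. Along a ray of $G$, keep the rays. For small $\eps$ this looks like $v+\eps\Lambda_v$ near $v$, and like a bundle of parallel strands elsewhere. So it is a perturbation of $G$ with magnifications $\Lambda_v$.

The restrictions of $\overline Z_v$ and $\overline Z_{v'}$ over $W_{v,R}\cap W_{v',R}$ are flat over $R$ and have the same generic fibre, so they agree. By (F2), the $\overline Z_v$ glue to a transverse subscheme of $Y_R$.
\end{proof}

\subsection{The limit theorem}
Let $\Gamma_\eps$ be the tropical support of the special fibre of the extension just constructed.

\begin{theorem}\label{thm:limit}
We have $\lim\Gamma_\eps=\Gamma(Z_K)$. For any perturbation $G_\eps$ of $G$, the closure of $Z_K$ in $Y_R$ is transverse if and only if $G_\eps$ refines $\Gamma_\eps$. In that case its special fibre has tropical support $\Gamma_\eps$.
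\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{lem:continuity}. Choose a perturbation $G'_\eps$ refining both $G_\eps$ and the perturbation of Proposition~\ref{prop:existence}. By Lemma~\ref{lem:refine}, the extension constructed there pulls back to a transverse $Z'\subset Y'_R$ with $\Gamma(Z'_0)=\Gamma_\eps$. A transverse extension is flat over $R$, so it is necessarily the closure of $Z_K$. Hence $Z_K$ has a transverse extension in $Y_R$ exactly when $Z'$ lies in the open subfunctor of Lemma~\ref{lem:refine} defined by $G_\eps$. This can be tested at the closed point, where it says that $G_\eps$ refines $\Gamma_\eps$. The same lemma gives the last claim.
\end{proof}

\section{Stacks of expansions}\label{sec:models}

\subsection{Models}
A \emph{cone space} is a category of cones and face maps in which each face of each cone is the image of exactly one map. Its set of points is the disjoint union of the $\tau^\circ$. A family of complexes over it is a compatible system of families over its cones.

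\begin{definition}\label{def:model}
A \emph{model} consists of a cone space $T$, a family $\Upsilon$ over $T$, and a complex $G_p$ for each point $p$ of $T$, with the following properties.
\begin{enumerate}[(M1)]
\item Over the interior of each cone, $G_p$ is obtained from $\Upsilon_p$ by erasing a fixed set of straight vertices, the \emph{tube vertices}.
\item If $p'\in\tau^\circ$ tends to $p\in\tau$, then $G_p=\lim G_{p'}$.
\item The map $p\mapsto G_p$ is injective. Its image is a union of types, each of which meets only finitely many $\tau^\circ$.
\end{enumerate}
\end{definition}

The moduli spaces of tropical expansions in~\cite[Sections~3.4--3.5]{MR}, with their universal families, are built to have these properties. There the image in (M3) consists of all complexes in the cone complex of $(X|D)$.

A cone space has an Artin fan~\cite[Theorem~3 and Section~6]{CCUW}, which for a model we denote by $\Exp$. It is a quasi-separated algebraic stack, locally of finite type and of pure dimension zero. It is glued from representable \'etale charts $[U_\tau/\TT_\tau]$ along the face maps. Its strata are the $B\TT_\tau$, and each chart maps strata isomorphically to strata. The expansions of Section~\ref{sec:torsor} glue to $\cY\to X\times\Exp$.

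Every $K$-point of the stratum of a cone $\rho$ is isomorphic to $o_\rho$, as $\TT_\rho$-torsors over $K$ are trivial. Fix an integral point $p\in\rho^\circ$. An \emph{arc} from $p$ is a face map $\rho\to\tau$ together with $q\in N_\tau$ such that $p+\eps q\in\tau^\circ$ for small $\eps>0$.

\begin{lemma}\label{lem:arcs}
An arc defines an extension $t^qo_\rho\in U_\tau(R)$ of the $K$-point $o_\rho$ of $\Exp$, whose expansion is that of the perturbation $\Upsilon_{p+\eps q}$. Every extension is isomorphic to one of these. An automorphism of an $R$-point of $\Exp$ is determined by its restriction to $K$.
\end{lemma}

\begin{proof}
The point $t^qo_\rho$ specializes to $o_\tau$ exactly when $q$ is interior to $\tau$ modulo the span of $\rho$, which is the condition defining an arc. Its expansion is found by pulling back along the map $\theta\to\tau$ with $(1,\eps)\mapsto p+\eps q$.

Since $R$ is strictly henselian, an $R$-point and its automorphisms lift to the chart $[U_\tau/\TT_\tau]$ of its closed point. The automorphisms thus form a subgroup of $\TT_\tau(R)$, which proves the last claim. The point lifts further to $U_\tau(R)$, and the identification of its generic point writes it as $go_\rho$, for a face map $\rho\to\tau$ and some $g\in\TT_\tau(K)$. Acting by $\TT_\tau(R)$ reduces $g$ to $t^q$.
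\end{proof}

\subsection{Construction of models}
A model $T$ \emph{dominates} a model $T_1$ if it is obtained from a union of cones of $T_1$ by subdividing and passing to sublattices of finite index, with the same complexes $G_p$, and its family refines the pullback of the family of $T_1$.

\begin{proposition}\label{prop:models}
Every finite set $\Phi$ of types is contained in a model with finitely many cones, all smooth. This model can be chosen to dominate any two given models containing $\Phi$.
\end{proposition}

\begin{proof}
\textsc{Step I. Limits of types.} For a type $\Theta$, let $L_\Theta$ be the vector space of vertex positions $x=(x_v)$ in which the prescribed coordinates vanish and each bounded edge is parallel to its prescribed direction. The positions giving a complex of type $\Theta$ form an open subset $\Omega_\Theta$. A point $x$ of its closure defines a limit complex $G(x)$. The type of $G(x)$ is decided by the signs of finitely many rational linear forms, and once these signs are fixed its vertices are linear in $x$.

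Let $x$ be a boundary point, and let $\Theta'$ be the type of $G(x)$. Forgetting the added crossing points gives a linear map $\iota\colon L_{\Theta'}\to L_\Theta$, with $G(\iota y)=G(y)$ on the closure of $\Omega_{\Theta'}$. It is injective, because a crossing point is determined by two lines through it. The point $x$ lies outside $\Omega_\Theta$ because a further coordinate vanishes or two disjoint cells have met, and this coincidence persists throughout $\iota(\Omega_{\Theta'})$. Since $x$ is a limit of points of $\Omega_\Theta$, the set $\iota(\Omega_{\Theta'})$ is not open. Hence $\dim L_{\Theta'}<\dim L_\Theta$.

We may therefore enlarge $\Phi$ to a finite set closed under limits. By (M2) and (M3), any model containing the old set contains the new one.

\smallskip\noindent
\textsc{Step II. Cutting into convex pieces.} Treat the types in order of decreasing $\dim L_\Theta$. In each $L_\Theta$ choose a rational linear hyperplane arrangement invariant under the automorphisms of $\Theta$, and call its relatively open cones \emph{pieces}. By adding hyperplanes we arrange the following.
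\begin{enumerate}[(a)]
\item $\Omega_\Theta$ is a union of pieces, on each of which the lexicographic order of the vertices is constant.
\item On each piece in the boundary of $\Omega_\Theta$, the map $x\mapsto G(x)$ is a linear embedding into some $\Omega_{\Theta'}$.
\item The images in $\Omega_\Theta$ of the boundary pieces of earlier types are unions of pieces.
\end{enumerate}
By (a), automorphisms permute the pieces of $\Omega_\Theta$ freely. Taking one from each orbit partitions the set of complexes with type in $\Phi$ into pieces $\sigma$. By (b) and (c), the boundary of each closed cone $\overline\sigma$ is tiled by linear copies of pieces of smaller dimension. The tilings are compatible because $G(\iota y)=G(y)$.

As $p$ ranges over $\sigma$, each vertex or open edge of $G_p$ sweeps out a relatively open cone in $\RR^k\times\sigma$, which we call an \emph{upper piece}. The limit of a cell is a union of cells, so the boundary of an upper piece is likewise tiled by copies of upper pieces.

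Suppose two models are given. Then we also make each piece lie in an open cone of each of them, with the order of all their tube vertices along each edge constant, and we cut the upper pieces at these vertices. Vertices of a family specialize to vertices, so the tiling property is preserved.

\smallskip\noindent
\textsc{Step III. Barycentric subdivision.} Choose a rational point $b_\sigma$ in each piece, and a rational point above $b_\sigma$ in each upper piece over $\sigma$. In order of increasing dimension, triangulate every piece and upper piece by coning its boundary from the chosen point. The simplicial cones below form a cone space $T$. A cone above is spanned by the chosen points of a chain of upper pieces. These project to the chosen points of a chain of pieces, so the cone maps onto a cone of $T$.

Scale each nonzero $b_\sigma$ until all vertices above it are integral, and until it is integral in the given models. Give each cone of $T$ the lattice having its $b_\sigma$ as a basis. The cones are then smooth and the maps $\varphi_v$ are integral, so the cones above form a family $\Upsilon$. Properties (M1)--(M3) and domination hold by construction.
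\end{proof}

\section{The stack of stable ideal sheaves}\label{sec:sheaves}

\subsection{Stability and algebraicity}
Call a type \emph{relevant} if it is the type of $\Gamma(Z)$ for a transverse $Z$ of class $(\beta,n)$. A model \emph{covers} $(\beta,n)$ if it contains all relevant types.

\begin{definition}
Fix a model. A transverse subscheme $Z$ over a geometric point of the stratum $B\TT_\tau$ is \emph{stable} if
\[
\Gamma(Z)=G_p\qquad\text{for }p\in\tau^\circ .
\]
An $S$-point of $\DT=\DT_{\beta,n}(X|D)$ is a morphism $S\to\Exp$ together with a transverse subscheme of $\cY_S$ whose geometric fibres are stable of class $(\beta,n)$.
\end{definition}

Stability says that $Z$ meets every stratum and is a tube exactly at the tube vertices. So this is the moduli problem of~\cite[Section~4.2]{MR}.

\begin{proposition}\label{prop:algebraic}
The stack $\DT$ is open in $\Hilb(\cY/\Exp)$, and hence algebraic and locally of finite type. It contains the Hilbert scheme of transverse subschemes of $X$ of class $(\beta,n)$ as an open substack.
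\end{proposition}

\begin{proof}
By (F1) and Section~\ref{sec:transverse}, transverse subschemes of class $(\beta,n)$ form an open substack of the algebraic stack $\Hilb(\cY/\Exp)$. Over one stratum of $\Exp$, meeting $Y_v$ or $Y_e$ is a closed condition, and so is invariance of $Z_v$ under a given one-parameter subgroup. Thus stability is constructible, and it suffices to check that it passes from the special to the generic point of $\Spec R$. By Lemma~\ref{lem:arcs}, Lemma~\ref{lem:continuity} and (M2),
\[
\Gamma(Z_K)=\lim\Gamma(Z_0)=\lim G_{p+\eps q}=G_p .
\]

The zero-dimensional cones of $T$ give open points of $\Exp$. Their complexes are empty, or consist of the origin and some coordinate rays. Their expansions are open subsets of $X$, and stability only prescribes which strata are met. The part of $\DT$ over these points therefore parameterizes the $Z\subset X$ of class $(\beta,n)$ that avoid the singular locus of $D$ and satisfy $\Tor_1(\cO_Z,\cO_D)=0$.
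\end{proof}

\subsection{Boundedness}
Choose an ample $H$ on $X$ with every $H\pm D_i$ ample, and put $d=H\cdot\beta$. Let $Z\subset Y_G$ be transverse of class $(\beta,n)$ and meet every stratum. In this subsection, a quantity is \emph{bounded} if it is bounded in terms of $X,D,H,\beta,n$.

The $i$th coordinate of $\TT\subset W_v$ is a rational section of $\pi_X^*\cO(D_i)$ on $Y_v$, with divisor $\sum_{e\ni v}u_{e,i}Y_e$. Taking degrees on $Z_v$ gives the balancing condition
\begin{equation}\label{eq:balance}
\sum_{e\ni v}m_eu_e=b_v,\qquad\text{where } b_v=(D_i\cdot\beta_v)_i .
\end{equation}
At most $d$ vertices have $\beta_v\ne0$, and $\sum_v|b_{v,i}|\le d$ for each $i$. Summing \eqref{eq:balance} over all vertices shows that the weights $m_e$ of the rays add up to $D\cdot\beta$.

Let $\xi$ be a linear form with nonnegative integer coefficients, and let $\xi=h$ be a level containing no vertex. Summing \eqref{eq:balance} over the vertices below this level gives
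\begin{equation}\label{eq:flux}
\sum_{e\text{ crossing }\xi=h}m_e|\xi(u_e)|=\sum_{\xi(v)<h}\xi(b_v)\le d\,\|\xi\|_1 .
\end{equation}
Taking $\xi$ to be a coordinate shows that $m_e|u_{e,i}|\le d$ for all $e$ and $i$. So the weights are bounded and the directions lie in a fixed finite set.

Call a vertex \emph{simple} if $\beta_v=0$ and $v$ is isolated or straight.

\begin{lemma}\label{lem:sweep}
The number of vertices that are not simple is bounded.
\end{lemma}

\begin{proof}
Fix integral linear forms $\xi,\eta$ such that $\xi$ has positive coefficients and vanishes on none of the possible directions, and $\eta/\xi$ takes different values on nonparallel possible directions. Project $G$ to the plane by $(\xi,\eta)$. A level $\xi=h$ is \emph{critical} if it contains a vertex or a crossing of two nonparallel projected edges.

At a noncritical level, list the edges crossing it in order of increasing $\eta$. Let $\mu_1,\dots,\mu_r\in\ZZ^2$ be the projections of their vectors $m_eu_e$, oriented so that $\xi>0$, and put
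\[
Q(h)=\sum_{i<j}\det(\mu_i,\mu_j).
\]
Edges that tie in the ordering are parallel, so $Q$ is well defined. It is constant between critical levels. By \eqref{eq:flux} the number $r$ is bounded, so $Q$ is a bounded integer.

Consider a critical level on which every vertex has $\beta_v=0$. Group the edges according to the point at which their projections meet this level. By \eqref{eq:balance}, each group has the same total $\sum\mu_i$ just before and just after the level. So the sum of the terms of $Q$ involving two different groups does not change. Within a group the edges converge before the level and diverge after it, so each term is nonpositive before and nonnegative after. Thus $Q$ does not decrease. If it does not increase, then all the terms within groups vanish, and since the totals agree, all edges of a group are parallel. By \eqref{eq:balance}, every vertex on the level is then isolated or straight.

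So $Q$ can decrease only at the levels containing a vertex with $\beta_v\ne0$, of which there are at most $d$. It increases at every other level containing a vertex that is not simple. The number of all these levels is therefore bounded. Every vertex that is not isolated lies on an edge crossing a nearby level, so \eqref{eq:flux} bounds the number of such vertices on any one level.
\end{proof}

\begin{proposition}\label{prop:bounded}
There are finitely many relevant types, and $\DT$ is of finite type.
\end{proposition}

\begin{proof}
The variety $Y_v$ depends only on the directions at $v$ and on the vanishing coordinates of $v$, so it belongs to a finite list. Any finite set of rays is part of a projective fan, so $W_v$ has an ample invariant divisor. Hence $Y_v$ has a very ample divisor of the form $a\pi_X^*H+\sum a_eY_e$, which we fix for each member of the list. The degree $aH\cdot\beta_v+\sum a_em_e$ of $Z_v$ is bounded. By (F3), the numbers
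\[
n_v=\chi(\cO_{Z_v})-\tfrac12\sum_{e\ni v}m_e
\]
are bounded below. By \eqref{eq:normalization}, their sum is $n-\frac12D\cdot\beta$.

At a simple vertex, $n_v=0$ if $Z$ is a tube and $n_v\ge1$ otherwise. For a straight vertex this is Lemma~\ref{lem:tube}(ii). For an isolated one, $Z_v$ is proper and affine over a finite subscheme of $X$, so it is finite and nonempty. By Lemma~\ref{lem:sweep}, the number of vertices at which $Z$ is not a tube is therefore bounded, and so is every $n_v$. The first of these statements leaves finitely many relevant types.

By (M3), the stack $\DT$ lies over finitely many strata of $\Exp$. Over one stratum the expansion $Y_G$ is fixed, and each $Z_v$ has finitely many possible Hilbert polynomials. By Section~\ref{sec:transverse}, the stable subschemes of $Y_G$ form a locally closed subscheme of $\prod_v\Hilb(Y_v)$. It is of finite type by (F1).
\end{proof}

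With Proposition~\ref{prop:models}, this shows that smooth models covering $(\beta,n)$ exist. From now on our model is assumed to cover $(\beta,n)$.

\subsection{Automorphisms and properness}
Both remaining properties come from the injectivity of $p\mapsto G_p$.

\begin{theorem}
The stack $\DT$ is a proper Deligne--Mumford stack.
\end{theorem}

\begin{proof}
The automorphism group of a stable $Z$ over $o_\tau$ is its stabilizer in $\TT_\tau$. Suppose that $\lambda\in N_\tau$ preserves $Z$. Then $\varphi_v(\lambda)$ preserves $Z_v^\circ$, so by Lemma~\ref{lem:tube}(i) it vanishes at every vertex of $\Gamma(Z)=G_p$. Hence $G_{p+\eps\lambda}=G_p$, and $\lambda=0$ by (M3). The stabilizers are finite, and in characteristic zero this makes $\DT$ Deligne--Mumford.

The stack is of finite type, and its diagonal is separated by Lemma~\ref{lem:arcs}. By the valuative criteria~\cite[Chapter~7]{LMB}, it suffices to show that a $K$-point has at most one extension to $R=\kappa[\![t]\!]$, and has one after adjoining a root of $t$. A $K$-point is a transverse $Z_K\subset Y_G\times K$, with $G=\Upsilon_p$ and $\Gamma(Z_K)=G_p$ for an integral $p\in\rho^\circ$. Let $\Gamma_\eps$ be as in Theorem~\ref{thm:limit}. By that theorem and Lemma~\ref{lem:arcs}, the stable extensions are the closures of $Z_K$ over those arcs from $p$ for which
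\[
G_{p+\eps q}=\Gamma_\eps .
\]
By (M3) there is at most one such arc.

For existence, note that the type $\Theta$ of $\Gamma_\eps$ is relevant. By (M1) and (M3), the set $\Omega_\Theta$ of its vertex positions is covered by finitely many linear copies of open cones $\tau^\circ$. The vertices of $\Gamma_\eps$ are affine in $\eps$, so for small $\eps$ they stay in one copy. Thus $\Gamma_\eps=G_{p'+\eps q}$ with $p'\in\tau$ and $q$ rational. By (M2) and Theorem~\ref{thm:limit},
\[
G_{p'}=\lim\Gamma_\eps=\Gamma(Z_K)=G_p ,
\]
so $p'=p$ in $T$. Adjoining a root of $t$ makes $q$ integral and gives the arc.
\end{proof}

Together with Proposition~\ref{prop:algebraic}, which also supplies the universal family, this proves Theorem~\ref{thm:A}(i).

\section{Virtual classes}\label{sec:virtual}

The construction is the usual one~\cite{Th,HT,MPT}. We give the details because the expansions are neither smooth nor proper.

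\subsection{The obstruction theory}
We use the following facts from deformation theory. Let $B\subset B'$ be a square-zero extension with ideal $J$, and let $Y'\to B'$ be flat. Let $I$ be a $B$-flat sheaf on $Y'_B$ that is perfect of rank one, with trivialized determinant. The product of its Atiyah class with the Kodaira--Spencer class lies in the traceless group $\Ext^2(I,I\otimes J)_0$. It vanishes exactly when $I$ lifts to $Y'$ together with the trivialization, and the lifts then form a torsor under $\Ext^1(I,I\otimes J)_0$. See~\cite[IV.3.1]{Il} and~\cite{HT} for the obstruction class, and~\cite{LO} for the compatibility of trace and determinant. No properness is required.

Let $\pi\colon\cY_{\DT}\to\DT$ be the universal expansion, and let $\cI$ be the ideal of $\cZ$. Locally $\cY_\DT$ is smooth and $\cZ$ is flat over the same stack $[W_S/\TT]$, so $\cO_\cZ$ and $\cI$ are perfect. The traceless complex $\cF=R\sHom(\cI,\cI)_0$ is perfect and self-dual, and it is supported on $\cZ$, which is proper over $\DT$. Hence
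\[
\mathbb E=(R\pi_*\cF[1])^\vee
\]
is perfect and commutes with base change. The Atiyah class of $\cI$ relative to $\cY$ has a component in $\mathbb H^1(\cF\otimes\pi^*\mathbb L_{\DT/\Exp})$. By the projection formula, this is a morphism $\phi\colon\mathbb E\to\mathbb L_{\DT/\Exp}$.

\begin{proposition}
The morphism $\phi$ is a perfect obstruction theory of rank $\int_\beta c_1(T_X)$.
\end{proposition}

\begin{proof}
The fibres $Y$ are Gorenstein threefolds, in which $Z$ has codimension at least two. So over any base, the inclusion $j$ of the complement of $Z$ satisfies $j_*\cO=\cO$. In particular $\sHom(I,I)=\cO$, and $\det I$ is canonically trivial.

On a fibre, the traceless complex $F$ therefore lies in degrees $\ge1$. Hence $\mathbb H^i(F)$ and $\mathbb H^i(F\otimes\omega_Y)$ vanish for $i\le0$. Serre duality with proper supports gives $\mathbb H^i(F)=0$ for $i\ge3$. So $\mathbb E$ has amplitude $[-1,0]$.

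Now take a square-zero extension $B\subset B'$ over $\Exp$ and a $B$-point of $\DT$, with ideal $I$. A lift $I'$ with trivialized determinant is a trivialized line bundle away from $Z$. This gives a map $I'\to j_*j^*I'=\cO$ lifting $I\subset\cO$. It is injective on fibres, hence injective with flat cokernel. So lifts of $I$ with trivialized determinant are the same as lifts of $Z$. The facts recalled above are then precisely the criterion~\cite[Theorem~4.5]{BF} for $\phi$ to be an obstruction theory.

For the rank, the triangle $F\to\cO_Z^\vee[1]\to R\sHom(I,\cO_Z)$ and duality give
\[
-\chi(F)=\chi(\cO_Z)-\chi(\omega_Y|_Z)-\chi(\cO_Z,\cO_Z).
\]
By \eqref{eq:normalization}, adjunction and transversality,
\[
\chi(\cO_Z,\cO_Z)=\sum_v\chi_{Y_v}(\cO_{Z_v},\cO_{Z_v})-\sum_{e\text{ bounded}}\chi_{Y_e}(\cO_{Z_e},\cO_{Z_e}).
\]
These terms pair curves in a smooth threefold or points in a smooth surface, so they vanish by Riemann--Roch on smooth compactifications. The rank is thus $-\deg\omega_Y|_Z$. Let $\partial Y$ be the sum of the divisors of the rays. The invariant volume form of $\TT$ identifies $\omega_Y(\partial Y)$ with $\pi_X^*\omega_X(D)$, and $\partial Y\cdot Z=D\cdot\beta$ by \eqref{eq:balance}. Hence $\deg\omega_Y|_Z=K_X\cdot\beta$.
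\end{proof}

Since $\Exp$ has pure dimension zero, the virtual pullback~\cite{Ma} of its fundamental class is a class $[\DT]^{\mathsf{vir}}$ of the stated dimension. This proves Theorem~\ref{thm:A}(ii).

\subsection{Change of model}
We use Costello's formula, in the form proved by Herr and Wise~\cite[Theorem~1.1]{HW}. Suppose a Deligne--Mumford stack has a perfect obstruction theory relative to a pure-dimensional Artin stack. Pull both back along a proper birational morphism of Deligne--Mumford type. Then the new virtual class pushes forward to the old one.

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
By Propositions~\ref{prop:models} and~\ref{prop:bounded}, any two models covering $(\beta,n)$ are dominated by a third. So let $T'$ dominate $T$, with both covering $(\beta,n)$. The types of $T'$ define an open substack of $\Exp$ containing the image of $\DT$, and we replace $\Exp$ by it. Then $\Exp'\to\Exp$ is given by a subdivision and a change of lattice, so it is proper, birational and of Deligne--Mumford type.

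Stability is the same condition $\Gamma(Z)=G_p$ in both models. Lemma~\ref{lem:refine} therefore gives
\[
\DT'=\DT\times_{\Exp}\Exp' .
\]
Let $c$ be the contraction between the two expansions over $\DT'$. Transversality gives $\cI'=Lc^*\cI$, and $Rc_*\cO=\cO$ by (F4). By the projection formula and the functoriality of the Atiyah class, the obstruction theory of $\DT'$ is the pullback of that of $\DT$. Costello's formula completes the proof.
\end{proof}

\end{document}
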